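\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\binR}{\mathrel{R}}
\newcommand{\cell}[1]{\llbracket #1 \rrbracket}

\title{Hasse forests, tree-like continua, and their orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

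\begin{document}

\begin{abstract}
Basso and Camerlo showed that projective sequences of finite disjoint unions of chains approximate exactly the smooth fences, and asked which spaces are approximated by the family $\FF$ of all finite Hasse forests.
We prove that these are the compact metrizable spaces with tree-like components.
We also characterize the partial orders which arise, up to the addition of countably many clopen arcs: they are the closed orders with connected intervals which admit a light increasing real function.
Two examples show that neither the light function nor the additional arcs can be dispensed with.
Finally we settle another problem of Basso and Camerlo, by proving that a fence is smooth as soon as its betweenness relation is closed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which compact metrizable spaces can be approximated by finite \emph{Hasse forests}, the finite partial orders whose Hasse diagram has no cycles.

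The notion of approximation comes from the projective Fra\"iss\'e theory of Irwin and Solecki \cite{IS}: one takes the projective limit of a sequence of finite graphs, possibly with further structure, and collapses its edges.
Basso and Camerlo \cite{BC} proved that the family $\FF$ of finite Hasse forests is a projective Fra\"iss\'e family.
Their study of its limit rests on a representation theorem for the subfamily $\FF_0$ of disjoint unions of chains: the spaces approximated by $\FF_0$ are the smooth fences, that is, the compact subspaces of $2^{\N}\times[0,1]$ \cite[Theorems 4.2, 4.4, 4.6]{BC}.
They ask for the corresponding theorem for $\FF$ \cite[Question 4.7]{BC}.

Several individual continua have been obtained from finite trees.
Barto\v{s}ov\'a and Kwiatkowska \cite{BK} realized the Lelek fan, and Codenotti and Kwiatkowska \cite{CK} the generalized Wa\.zewski dendrites.
Charatonik, Kwiatkowska, Roe, and Yang \cite{CKRY} obtained the Mohler--Nikiel universal dendroid from rooted trees, and proved that projective Fra\"iss\'e limits of trees are hereditarily unicoherent.
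Another inverse limit construction of smooth fences is due to \v{C}in\v{c}, Darji, and Vejnar \cite{CDV}.
To our knowledge, the question for $\FF$ has remained open.

We answer it in Theorem~\ref{thm:spaces}: \emph{a compact metrizable space is approximated by $\FF$ if and only if its components are tree-like}.
Besides smooth fences, this class contains all other fences, all dendroids, and the pseudo-arc.
It is classical that tree-like continua are inverse limits of topological trees \cite{MS}.
The difficulty here comes from the order, since the bonding maps have to preserve it and also to lift every comparable pair.

The theorem of Basso and Camerlo recovers the order of a smooth fence together with its topology, and most of our work concerns the ordered problem.
Let $X$ be a compact metrizable space with a closed partial order.
\begin{itemize}
\item $X$ becomes approximable by $\FF$, as an ordered space, after the addition of countably many clopen arcs if and only if its components are tree-like, its intervals are connected, and it carries a light increasing real function (Theorem~\ref{thm:ordered}).
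\item If each component is an antichain, or has a least or a greatest element, then the first two conditions suffice and no arcs have to be added (Theorem~\ref{thm:exact}). Smooth fences are the case in which all components are chains.
\item In general the third condition does not follow from the first two (Theorem~\ref{thm:dendroid}), and the arcs cannot be omitted (Theorem~\ref{thm:knaster}).
\end{itemize}
The last example shows that the class of ordered spaces approximated by $\FF$ is not closed under taking components.
We do not give an intrinsic description of this class itself; Theorem~\ref{thm:ordered} describes the closed unions of components of its members.

We also sharpen the theorem for $\FF_0$.
Theorem~\ref{thm:fences} shows that a fence with a closed betweenness relation is smooth, which was left open in \cite[Remark 4.3]{BC}.

Our method is to cut the space along the pairwise disjoint zero sets of a sequence of increasing functions, and to code each point by the signs of these functions.
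Codings of this kind are familiar from Priestley duality \cite{Pr} and from Sageev's cube complexes \cite{Sa}.
Finitely many signs define a map to the graph of a cube, which we lift to the universal covering tree.
This step adapts the theorem of Case and Chamberlin \cite{CC} that maps from tree-like continua to graphs are inessential.

The paper is organized as follows.
Section~\ref{sec:basic} fixes the terminology and contains two lemmas on increasing functions.
In Section~\ref{sec:limits} we find necessary conditions for approximability, and in Section~\ref{sec:main} we prove the characterizations.
The two examples occupy Section~\ref{sec:examples}, and fences are treated in Section~\ref{sec:fences}.

\section{Terminology and basic facts}\label{sec:basic}

A \emph{compactum} is a nonempty compact metrizable space, on which we fix a compatible metric.
A \emph{continuum} is a connected compactum.
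Each component of a compactum has a neighborhood basis of clopen sets.
A continuous map on a compactum is \emph{light} if it is not constant on any nondegenerate continuum; equivalently, if its nonempty fibers are zero-dimensional.
A continuous surjection is \emph{irreducible} if no proper closed subset of its domain is mapped onto its range.

The \emph{graph} of a finite cover has the nonempty members as vertices, two of them being adjacent when they intersect.
A continuum is \emph{tree-like} if it has finite open covers of arbitrarily small mesh whose graphs are trees.
Points are tree-like, and so are inverse limits of finite topological trees.
Tree-like continua have dimension at most one and are hereditarily unicoherent, that is, the intersection of any two subcontinua is connected.
By a theorem of Hurewicz, a compactum of dimension at most one admits a light map to $\R$.
We refer to \cite{Ku, Nad} for background in dimension theory and continuum theory.

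\begin{lemma}\label{lem:covers}
The components of a compactum $X$ are tree-like if and only if $X$ has finite open covers of arbitrarily small mesh whose graphs are forests.
\end{lemma}

\begin{proof}
The trace of such a cover on a component has a connected graph without cycles.
Conversely, let $K$ be a tree-like component and take an open cover of $K$ of mesh less than $\eps$ whose graph is a tree.
Shrink it to a closed cover, and enlarge the closed sets to open subsets of $X$ of diameter less than $\eps$, keeping disjoint sets disjoint.
The resulting family covers a clopen neighborhood of $K$.
By compactness, $X$ has a finite clopen partition each piece of which has a cover as required.
\end{proof}

\subsection{Ordered compacta}

An \emph{ordered compactum} is a compactum $X$ with a partial order $\preceq$ which is closed in $X^2$.
Its \emph{intervals} are the sets $[x,y]=\{z\mid x\preceq z\preceq y\}$, for $x\preceq y$.
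If they are connected, then comparable points lie in the same component.
Nonempty closed chains have a least and a greatest element, and the closure of a chain is a chain.

We call a function $k:X\to\R$ \emph{increasing} if it is continuous and $x\preceq y$ implies $k(x)\le k(y)$.
The increasing functions form a separable complete metric space $\MM(X)$ under the uniform distance.
We use the extension theorem of Nachbin \cite[Chapter I]{Nac}:
\begin{itemize}
\item[(N)] every increasing function on a closed subset of an ordered compactum $X$ extends to an element of $\MM(X)$.
\end{itemize}
If the given function is within $\eta$ of some $k\in\MM(X)$, the extension can be kept within $\eta$ of $k$ by truncating it between $k-\eta$ and $k+\eta$.
Applying (N) to a two-point set, we see that if $x\not\preceq y$ then some $g\in\MM(X)$ has $g(x)=3$ and $g(y)=-3$.
Hence, for a dense sequence $(g_i)$ in $\MM(X)$, the function $\sum_i 2^{-i}g_i/(1+\|g_i\|)$ is strictly increasing.
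Adding small multiples of it shows that strictly increasing functions are dense in $\MM(X)$.

Let $\MM_\eps(X)$ be the set of $k\in\MM(X)$ which are not constant on any continuum of diameter at least $\eps$.
These continua form a compact family, so $\MM_\eps(X)$ is open.
By the Baire category theorem, if all the $\MM_\eps(X)$ are dense then the light functions are dense in $\MM(X)$.

A \emph{cut} is a closed antichain which is empty or zero-dimensional.
If the intervals are connected, a light increasing function is strictly increasing, so its fibers are cuts.

\begin{lemma}\label{lem:flatten}
Let $Z$ be the union of finitely many pairwise disjoint cuts in an ordered compactum $X$.
The functions which take finitely many values on some neighborhood of $Z$ are dense in $\MM(X)$.
\end{lemma}

\begin{proof}
It is enough to approximate a strictly increasing $k$.
The set $\{(x,y)\in Z^2\mid x\prec y\}$ is compact, as it consists of the pairs $x\preceq y$ whose terms lie in different cuts.
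So $k(y)-k(x)>2\eta$ on this set for all small $\eta>0$.
Choose a locally constant function on $Z$ within $\eta$ of $k$.
It is increasing, so it extends to some $k'\in\MM(X)$ within $\eta$ of $k$.
Now compose $k'$ with a continuous nondecreasing map $\R\to\R$ which is within $\eta$ of the identity and is constant near each point of the finite set $k'[Z]$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $X$ be an ordered compactum with connected intervals.
If every component of $X$ carries a light increasing function, then the light functions are dense in $\MM(X)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$.
Suppose first that there is a light $h\in\MM(X)$.
By compactness there is $\delta>0$ such that the interval $h[L]$ has length at least $\delta$ for every continuum $L$ of diameter at least $\eps$.
Each such $L$ meets $Z=h^{-1}(\delta\Z)$, which is a finite union of disjoint cuts.
Let $k\in\MM(X)$ take finitely many values on a neighborhood of $Z$.
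By boundary bumping, $L$ has a nondegenerate subcontinuum inside this neighborhood, and there $k$ is constant while $h$ is not.
Thus $k+\lambda h\in\MM_\eps(X)$ for all $\lambda>0$, and $\MM_\eps(X)$ is dense by Lemma~\ref{lem:flatten}.

In the general case, fix $k\in\MM(X)$ and $\eta>0$.
For each component $K$, the first case and (N) give $g_K\in\MM(X)$ within $\eta$ of $k$ and light on $K$.
In some clopen neighborhood of $K$, the function $g_K$ is not constant on any continuum of diameter at least $\eps$, since otherwise a limit of such continua would lie in $K$.
Patching finitely many $g_K$ along a clopen partition gives an element of $\MM_\eps(X)$ within $\eta$ of $k$.
\end{proof}

\subsection{Fine projective sequences}

We follow \cite{BC}.
A \emph{structure} is a zero-dimensional compactum with two closed binary relations $R$ and $\le$.
A \emph{homomorphism} is a continuous map $\varphi$ preserving both relations.
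It is an \emph{epimorphism} if it is surjective and $\varphi\times\varphi$ maps each relation onto the corresponding relation of the range.

The family $\FF$ consists of the finite partial orders whose Hasse diagram is a forest, where $a\binR b$ means that $a,b$ are equal or adjacent in the diagram.
We regard its members as finite forests with arbitrarily oriented edges $a\to b$.
Then $a\le b$ means that there is a directed path from $a$ to $b$, and $[a,b]$ is the vertex set of this path.
The family $\FF_0\subseteq\FF$ consists of the disjoint unions of chains.

A \emph{weak projective sequence} in $\FF$ is a sequence of structures $P_n\in\FF$ with surjective homomorphisms $P_{n+1}\to P_n$.
It is a \emph{projective sequence} if these are epimorphisms.
Its limit $\PP$ is the inverse limit, with the relations defined coordinatewise.
The projections $\varphi_n:\PP\to P_n$ are surjective homomorphisms, and for a projective sequence they are epimorphisms.
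The sequence is \emph{fine} if $R$ is an equivalence relation on $\PP$.
In this case we denote by $p:\PP\to|\PP|=\PP/R$ the quotient map, and we give $|\PP|$ the closed relation ${\preceq^{\PP}}=p\times p[\le]$.
The \emph{cell} of $a\in P_n$ is $\cell a=p[\varphi_n^{-1}(a)]$.
The maximal diameter of the cells of $P_n$ tends to $0$, and $\cell a\cap\cell b\neq\emptyset$ implies $a\binR b$.

\begin{definition}
A fine weak projective sequence with limit $\PP$ \emph{approximates} a compactum $X$ if $X$ is homeomorphic to $|\PP|$.
It approximates an ordered compactum $(X,\preceq)$ if some homeomorphism carries $\preceq^{\PP}$ onto $\preceq$.
\end{definition}

\begin{remark}
In contrast with the case of $\FF_0$, the relation $\preceq^{\PP}$ need not be transitive.
For instance, let $P_n$ consist of two chains $A_n,B_n$ with $2^{n+1}$ elements and one more edge $\min B_n\to\max A_n$, and let the bonding maps collapse the chains two-to-one.
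We classify only those relations which are partial orders.
Theorem~\ref{thm:spaces}, on the underlying spaces, involves no such restriction.
\end{remark}

\section{Limits of sequences of Hasse forests}\label{sec:limits}

Throughout this section, $\PP$ is the limit of a fine weak projective sequence $(P_n)$ in $\FF$.
As forests contain no triangles, the $R$-classes of $\PP$ have at most two elements.
So each point of $|\PP|$ lies in at most two cells of $P_n$.

\begin{proposition}\label{prop:treelike}
The components of $|\PP|$ are tree-like.
\end{proposition}

\begin{proof}
The cells of $P_n$ form a closed cover in which only adjacent vertices give intersecting sets.
The same holds for sufficiently small open neighborhoods of the cells, so Lemma~\ref{lem:covers} applies.
\end{proof}

\begin{lemma}\label{lem:intervals}
If $u\le v$ in $\PP$, then $\varphi_n$ maps $[u,v]$ onto $[\varphi_n(u),\varphi_n(v)]$ for every $n$, and $p[[u,v]]$ is a continuum.
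\end{lemma}

\begin{proof}
A homomorphism between members of $\FF$ maps a directed path onto the directed path between the images of its ends.
So $[u,v]$ is the inverse limit of the paths $[\varphi_n(u),\varphi_n(v)]$ under surjective maps, which proves the first assertion.
If $p[[u,v]]$ were disconnected, $[u,v]$ would be the union of two nonempty compact sets with no $R$-related pair between them.
By compactness, the same would hold for their images under some $\varphi_n$.
This is impossible, since the union of these images is a path.
\end{proof}

\begin{proposition}\label{prop:light}
If $\preceq^{\PP}$ is a partial order, then its intervals are connected and $|\PP|$ carries a light increasing function.
\end{proposition}

\begin{proof}
Write $X=|\PP|$.
If $x\preceq z\preceq y$, then Lemma~\ref{lem:intervals} joins $x$ to $z$ by a continuum contained in $[x,z]\subseteq[x,y]$.
So the intervals are connected.

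It remains to prove that each $\MM_\eps(X)$ is dense.
Fix $k\in\MM(X)$ and $\eta>0$.
By compactness there is $n$ such that for all $a,b\in P_n$, $x\in\cell a$, and $y\in\cell b$:
\begin{itemize}
\item if $a\binR b$, then $d(x,y)<\eps/2$ and $|k(x)-k(y)|\le\eta$;
\item if $a\le b$, then $k(x)\le k(y)+\eta$.
\end{itemize}
For $b\in P_n$ let
\[
\kappa(b)=\max\{k(x)\mid x\in\cell a,\ a\le b\}+\eta\,\frac{|\{a\mid a\le b\}|}{|P_n|}.
\]
Then $\kappa$ is strictly increasing, and $0\le\kappa(b)-k\le2\eta$ on $\cell b$.
Hence $|\kappa(b)-k|\le3\eta$ on $\cell a$ whenever $a\binR b$.

For an edge $e=(a\to b)$, let $H_e$ be the component of $b$ in the forest obtained by deleting $e$.
It is upward closed in $P_n$.
Let $X_e^+$ be the union of the cells of its vertices, and $X_e^-$ the union of the cells of the other vertices, so that $X_e^+\cap X_e^-=\cell a\cap\cell b$.
Since no point lies in three cells, there are pairwise disjoint open sets $W_e\supseteq\cell a\cap\cell b$ such that $W_e$ meets only the cells of $a$ and $b$.
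If $x\in X_e^+\setminus W_e$, then $\varphi_n[p^{-1}(x)]\subseteq H_e$, so every $y\succeq x$ belongs to $X_e^+$.
By (N) there is therefore an increasing $f_e:X\to[0,1]$ which equals $1$ on $X_e^+\setminus W_e$ and $0$ on $X_e^-\setminus W_e$.
Put $\lambda_e=\kappa(b)-\kappa(a)>0$.

For a component $T$ of the forest $P_n$, the union $X_T$ of its cells is clopen.
The function $\kappa-\sum_{e\in T}\lambda_e\mathbf 1_{H_e}$ does not change across any edge of $T$, so it has a constant value $\kappa_T$ on $T$.
Define $g\in\MM(X)$ by
\[
g=\kappa_T+\sum_{e\in T}\lambda_ef_e\qquad\text{on }X_T.
\]
Then $g=\kappa(a)$ on $\cell a\setminus\bigcup_eW_e$, and $\kappa(a)\le g\le\kappa(b)$ on $W_e$ for $e=(a\to b)$.
Thus $\|g-k\|\le3\eta$.

Suppose that $g$ is constant on a continuum $L\subseteq X_T$.
The map $f=(f_e)_{e\in T}$ takes values in the union of the edges of a cube, since at each point at most one coordinate differs from $0$ and $1$.
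On this union the linear form with coefficients $\lambda_e$ has finite fibers, so $f$ is constant on $L$.
Let $x,y\in L$, say $x\in\cell a$ and $y\in\cell b$.
We have $f_e(x)=\mathbf 1_{H_e}(a)$ for all $e$ but at most one, and likewise for $y$ and $b$.
So at most two edges separate $a$ from $b$, whence $d(x,y)<\eps$.
This shows that $g\in\MM_\eps(X)$.
\end{proof}

\section{The spaces approximated by Hasse forests}\label{sec:main}

\subsection{A characterization of the orders}

The conditions found in Section~\ref{sec:limits} are also sufficient.

\begin{theorem}\label{thm:ordered}
For an ordered compactum $X$ the following are equivalent:
\begin{enumerate}
\item The components of $X$ are tree-like, its intervals are connected, and there is a light increasing function $X\to\R$.
\item $X$ is approximated by a fine weak projective sequence in $\FF$.
\item Some fine projective sequence in $\FF$ approximates an ordered compactum $X^+$ which contains $X$, with its order, and is such that $X^+\setminus X$ is a union of countably many disjoint totally ordered arcs, each clopen in $X^+$.
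\item $X$ is isomorphic to a closed union of components of $(|\PP|,\preceq^{\PP})$, where $\PP$ is the limit of a fine projective sequence in $\FF$.
\end{enumerate}
In (2) the quotient map can be taken to be irreducible.
\end{theorem}

The main implication is $(1)\Rightarrow(2)$, for which we need four lemmas.
In all of them $X$ is an ordered compactum satisfying (1).

\begin{lemma}\label{lem:functions}
There is a sequence $(k_i)_{i\in\N}$ of light increasing functions on $X$ such that:
\begin{enumerate}
\item[(a)] the sets $k_i^{-1}(0)$ are pairwise disjoint;
\item[(b)] $k_i$ takes both signs in every neighborhood of each of its zeros;
\item[(c)] if $x\not\preceq y$, then $k_i(x)>0>k_i(y)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(g_i)$ be dense in $\MM(X)$.
We choose $k_i$ with $\|k_i-g_i\|<1$, which ensures (c).
Suppose that $k_j$ has been chosen for $j<i$, and let $Z$ be the union of their zero sets, which are disjoint cuts.
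Consider the open set of functions in $\MM(X)$ at distance less than $1$ from $g_i$ and with no zero in $Z$.
It is nonempty: approximate $g_i$ by Lemma~\ref{lem:flatten} and add a small constant.
By Lemma~\ref{lem:dense} it contains a light function $k$.
The values of $k$ at local extrema form a countable set, as each is the maximum or the minimum of $k$ on a member of a countable base.
Let $k_i=k-t$, for a sufficiently small $t$ outside this set.
\end{proof}

Fix such a sequence.
For $x\in X$ let
\[
F_x=\{u\in2^{\N}\mid u(i)=1\text{ whenever }k_i(x)>0,\text{ and }u(i)=0\text{ whenever }k_i(x)<0\},
\]
and let $\PP=\bigcup_{x\in X}F_x$, with the coordinatewise order $\le$.
By (a), $F_x$ consists of one point, or of two points $u<v$ differing in a single coordinate.
In the latter case we call $(u,v)$ a \emph{gap} over $x$.
For $u\in F_x$ and $v\in F_y$ we have
\begin{equation}\label{eq:order}
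u\le v\ \Rightarrow\ x\preceq y,\qquad\qquad x\prec y\ \Rightarrow\ u<v.
\end{equation}
The first implication follows from (c), and shows that the sets $F_x$ are pairwise disjoint.
The second holds because the $k_i$ are strictly increasing.

Since $\{(u,x)\mid u\in F_x\}$ is closed, $\PP$ is compact and the surjection $p:\PP\to X$ with fibers $F_x$ is continuous.
Let $u\binR v$ mean that $p(u)=p(v)$.
Then $\PP$ is a structure, $p$ identifies $\PP/R$ with $X$, and $p\times p[\le]$ equals $\preceq$ by \eqref{eq:order}.

Let $\pi_n:\PP\to2^n$ be the projection on the first $n$ coordinates.
Given $u\in\PP$ and $n$, conditions (a) and (b) provide a point $x$ near $p(u)$ at which $k_0,\dots,k_{n-1}$ are nonzero and have the signs prescribed by $u$.
Then $F_x\subseteq\pi_n^{-1}(\pi_n(u))$.
So every nonempty open subset of $\PP$ contains a fiber of $p$, which means that $p$ is irreducible.

We say that a map $\psi$ with values in an oriented graph \emph{respects} the gap $(u,v)$ if $\psi(u)=\psi(v)$ or $\psi(u)\to\psi(v)$.

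\begin{lemma}\label{lem:gaps}
Let $O\subseteq X$ be clopen and nonempty, and let $P\in\FF$.
A continuous map $\psi:p^{-1}(O)\to P$ which respects all gaps over $O$ is a homomorphism.
\end{lemma}

\begin{proof}
Clearly $\psi$ preserves $R$.
Let $u\le v$ in $p^{-1}(O)$ and let $C$ be a maximal chain in $[u,v]$.
It is closed, and it is contained in $p^{-1}(O)$ because $[p(u),p(v)]$ is connected.
The set $S=\{w\in C\mid\psi(u)\le\psi(w)\}$ is nonempty and clopen in $C$.
Let $w=\max S$ and suppose that $w\ne v$.
The elements of $C$ strictly above $w$ are the elements of $C\setminus S$ above $w$, so they form a compact set, with a least element $w'$.
By maximality of $C$, no point of $\PP$ lies strictly between $w$ and $w'$.
If $p(w)\prec p(w')$, the connected set $[p(w),p(w')]$ would contain a third point, whose preimages would lie strictly between $w$ and $w'$ by \eqref{eq:order}.
So $(w,w')$ is a gap.
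But then $\psi(w)\le\psi(w')$ and $w'\in S$, a contradiction.
Hence $v\in S$.
\end{proof}

A homomorphism $\psi:\PP\to P$, with $P\in\FF$, is \emph{tight} if it is surjective and each edge of $P$ is the image of a gap.
Epimorphisms are tight.
We say that $\psi$ \emph{refines} a map $\sigma$ if $\sigma$ is constant on the fibers of $\psi$.

\begin{lemma}\label{lem:lift}
For each $n\ge1$ there is a tight homomorphism refining $\pi_n$.
\end{lemma}

\begin{proof}
Let $Q$ be the graph of the cube $2^n$, with its edges oriented upward, so that $\pi_n:\PP\to Q$ respects all gaps.
Let $q:\widetilde Q\to Q$ be its universal cover.
This is a tree, which we orient by pulling back the orientation of $Q$.

By Lemma~\ref{lem:functions}(a), each point of $X$ has a neighborhood on which at least $n-1$ of the functions $k_0,\dots,k_{n-1}$ have a constant nonzero sign.
So Lemma~\ref{lem:covers} gives a finite open cover of $X$, whose graph is a forest, such that for each member $U$ the set $\pi_n[p^{-1}(U)]$ is contained in an edge $e_U$ of $Q$.

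Choose a root in each tree of this forest.
We define lifts $\tilde e_U$ of the edges $e_U$ to $\widetilde Q$, starting with arbitrary lifts at the roots.
If $V$ is a child of $U$, then $e_U$ and $e_V$ have a common vertex $z$, since $U\cap V\neq\emptyset$.
Let $\tilde e_V$ be the lift of $e_V$ through the vertex of $\tilde e_U$ above $z$.
Either $e_U\cap e_V=\{z\}$, or $e_U=e_V$ and then $\tilde e_U=\tilde e_V$.
In both cases the maps $e_U\to\tilde e_U$ and $e_V\to\tilde e_V$ inverse to $q$ agree on $e_U\cap e_V$.
Distinct members of the cover meet only when one is a child of the other.
Therefore the compositions
\[
p^{-1}(U)\xrightarrow{\ \pi_n\ }e_U\longrightarrow\tilde e_U
\]
glue to a locally constant map $\psi:\PP\to\widetilde Q$ with $q\psi=\pi_n$.

Each gap lies in some $p^{-1}(U)$, so $\psi$ respects it.
The images of the points and of the gaps of $\PP$ form a finite subgraph $P$ of $\widetilde Q$.
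Then $P\in\FF$, and $\psi:\PP\to P$ is a tight homomorphism by Lemma~\ref{lem:gaps}.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $\Psi$ be a family of tight homomorphisms such that each $\pi_n$ is refined by a member of $\Psi$.
Then $\PP$ is isomorphic to the limit of a fine weak projective sequence in $\FF$ whose projections $\varphi_n$ belong to $\Psi$ and refine $\pi_n$.
If $\Psi$ consists of epimorphisms, the sequence is projective.
\end{lemma}

\begin{proof}
Every continuous map from $\PP$ to a finite set is refined by some $\pi_m$.
So we can choose $\varphi_n:\PP\to P_n$ in $\Psi$, refining $\pi_n$ and, for $n>0$, also $\varphi_{n-1}$.
Each edge of $P_n$ is the image of a gap.
Hence the induced maps $P_n\to2^n$ preserve the order, and the induced maps $P_{n+1}\to P_n$ are surjective homomorphisms.
The latter are epimorphisms if the $\varphi_n$ are.

The map $(\varphi_n)_{n\in\N}$ from $\PP$ to the limit is a homomorphism, it is injective, and it is surjective by compactness.
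If $\varphi_n(u)\le\varphi_n(v)$ for all $n$, then $\pi_n(u)\le\pi_n(v)$ for all $n$, so $u\le v$.
If $\varphi_n(u)\binR\varphi_n(v)$ for all $n$, then by tightness $(u,v)$ is a limit of $R$-related pairs, so $u\binR v$.
Thus the map is an isomorphism, and in particular the sequence is fine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Lemmas~\ref{lem:lift} and~\ref{lem:assemble} give $(1)\Rightarrow(2)$, with an irreducible quotient map.
Propositions~\ref{prop:treelike} and~\ref{prop:light} give $(2)\Rightarrow(1)$, and $(3)\Rightarrow(4)$ is clear.

$(2)\Rightarrow(3)$.
Let $(P_n)$ be the given sequence and $\PP$ its limit.
Define disjoint unions of chains $A_n$ as follows.
Let $A_0=\emptyset$.
Let $A_{n+1}$ consist of the lexicographic product $C\times2$ for each maximal chain $C$ of $A_n$, and of a new copy of each maximal chain of $P_n$.
Map $P_{n+1}\sqcup A_{n+1}$ to $P_n\sqcup A_n$ by the given map on $P_{n+1}$, by the projections $C\times2\to C$, and by the inclusions of the new chains in $P_n$.
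This is an epimorphism, since each edge and each comparable pair of $P_n$ lies in a maximal chain.

The limit of this sequence consists of $\PP$ and of one clopen set $C\times2^{\N}$ for each new chain $C$, with no relations between different pieces.
On $C\times2^{\N}$ the order is lexicographic and $R$ identifies consecutive points, so the quotient is a totally ordered arc.
The sequence is therefore fine and approximates an ordered compactum as in (3).

$(4)\Rightarrow(2)$.
Assume that $X\subseteq|\PP|$, and let $Q_n=\varphi_n[p^{-1}(X)]$, with the oriented edges induced from $P_n$.
The $Q_n$ form a weak projective sequence in $\FF$.
Its limit has universe $p^{-1}(X)$ and the relation $R$ inherited from $\PP$, and its order is contained in that of $\PP$.
Conversely, let $u\le v$ be points of $p^{-1}(X)$.
By Lemma~\ref{lem:intervals} we have $[u,v]\subseteq p^{-1}(X)$, so the directed path from $\varphi_n(u)$ to $\varphi_n(v)$ lies in $Q_n$.
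Hence the two orders agree, and $(Q_n)$ approximates $X$.
\end{proof}

\subsection{A characterization of the spaces}

We now give a condition under which no arcs need to be added.

\begin{theorem}\label{thm:exact}
Let $X$ be an ordered compactum with tree-like components and connected intervals.
Suppose that each component is an antichain, or has a least element, or has a greatest element.
Then $X$ is approximated by a fine projective sequence in $\FF$ with an irreducible quotient map.
\end{theorem}

\begin{proof}
We first check that each component $K$ carries a light increasing function.
For an antichain this is the theorem of Hurewicz.
If $K$ has a least element $o$, then every strictly increasing function on $K$ is light.
Otherwise some fiber would contain a continuum $L$ with distinct points $x,y$, and $L$ would meet the continuum $[o,x]\cup[o,y]$ exactly in $\{x,y\}$, against hereditary unicoherence.
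Here and below, the case of a greatest element is symmetric.

By Lemma~\ref{lem:dense}, $X$ satisfies condition (1) of Theorem~\ref{thm:ordered}.
Let $\PP\subseteq2^{\N}$ and $p$ be as constructed above, and let $\varphi_n:\PP\to P_n$ be given by Lemmas~\ref{lem:lift} and~\ref{lem:assemble}.
Fix $n$.

\begin{claim}
For each component $K$ there are a clopen set $O\supseteq K$, a structure $T\in\FF$, and a homomorphism $\theta:p^{-1}(O)\to T$ refining $\pi_n$, whose restriction to $p^{-1}(K)$ is an epimorphism.
\end{claim}

\begin{proof}[Proof of the claim]
We start by defining $P'\in\FF$ and a continuous map $\theta:\PP\to P'$ which refines $\pi_n$ and respects the gaps over $K$.
If $K$ has a least element, take $P'=P_n$ and $\theta=\varphi_n$.

If $K$ is an antichain, consider the gaps over $K$ on which $\varphi_n$ is not constant.
Let $I$ be the set of their upper points and $J$ the set of their lower points; both are compact.
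No point of $I$ is below or equal to a point of $J$, since by \eqref{eq:order} the two would be the upper and the lower point of the same fiber.
By compactness, for large $m$ the clopen upward closed set
\[
U=\{w\in\PP\mid\pi_m(u)\le\pi_m(w)\text{ for some }u\in I\}
\]
contains $I$ and misses $J$.
Let $P'$ have vertex set $P_n\times2$, an edge $(a,0)\to(a,1)$ for each $a\in P_n$, and an edge $(a,0)\to(b,1)$ for each edge $a\to b$ of $P_n$.
This is a forest, as contracting the edges of the first kind gives back $P_n$.
The map $\theta=(\varphi_n,\mathbf 1_U)$ respects the gaps over $K$: those collapsed by $\varphi_n$ because $U$ is upward closed, and the others because $U$ contains $I$ and misses $J$.

In either case, let $T$ be the subgraph of $P'$ formed by the images of the points and of the gaps over $K$.
Consider the $R$-related pairs $u\le v$ whose image is neither a vertex of $T$ nor an edge $\theta(u)\to\theta(v)$ of $T$.
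They form a compact set whose projection to $X$ misses $K$.
Let $O\supseteq K$ be a clopen set disjoint from this projection.
By Lemma~\ref{lem:gaps}, $\theta:p^{-1}(O)\to T$ is a homomorphism.

All vertices and edges of $T$ lift to $p^{-1}(K)$, so it remains to lift the pairs $a<b$ of $T$.
In the antichain case every such pair is an edge.
If $K$ has a least element, then $p^{-1}(K)$ has a least element $u_0$ by \eqref{eq:order}, and $\varphi_n(u_0)\le a$.
Choose $v\in p^{-1}(K)$ with $\varphi_n(v)=b$.
By Lemma~\ref{lem:intervals} there is $u\in[u_0,v]\subseteq p^{-1}(K)$ with $\varphi_n(u)=a$.
\end{proof}

Choose distinct components $K_1,\dots,K_\ell$ such that the corresponding sets $O_1,\dots,O_\ell$ cover $X$.
Shrink these to a clopen partition with $K_j\subseteq O'_j\subseteq O_j$.
The maps $\theta_j$, restricted to the sets $p^{-1}(O_j')$, combine to an epimorphism $\PP\to T_1\sqcup\dots\sqcup T_\ell$ refining $\pi_n$.
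As $n$ was arbitrary, Lemma~\ref{lem:assemble} completes the proof.
\end{proof}

\begin{remark}
If $K$ is a chain, so is $p^{-1}(K)$ by \eqref{eq:order}, and hence so is $T$.
For a smooth fence with a strongly compatible order, the proof thus produces a sequence in $\FF_0$.
This recovers \cite[Theorem 4.6]{BC} with its conclusions a) and b).
\end{remark}

We can now answer \cite[Question 4.7]{BC}.

\begin{theorem}\label{thm:spaces}
A compactum is approximated by a fine projective sequence in $\FF$ if and only if its components are tree-like.
The sequence can be chosen so that the quotient map is irreducible and no term contains a chain with three elements.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:treelike}.
For sufficiency, order the compactum by equality and apply Theorem~\ref{thm:exact}, treating every component as an antichain.
The forests constructed in that case have no directed path with two edges.
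\end{proof}

\section{Two orders which cannot be approximated}\label{sec:examples}

Theorem~\ref{thm:exact} suggests that every ordered compactum with tree-like components and connected intervals might be approximated by a projective sequence in $\FF$.
We show that this fails for two different reasons.

\subsection{An order without light increasing functions}

\begin{theorem}\label{thm:dendroid}
There is an ordered tree-like continuum with connected intervals which carries no light increasing function.
\end{theorem}

\begin{proof}
Let $T_n$ be the set of continuous functions $\gamma:[0,t]\to\R$, with $0\le t\le1$ and $\gamma(0)=0$, which have constant slope $1$ or $-1$ on each interval $[j2^{-n},(j+1)2^{-n}]\cap[0,t]$.
Write $t=t(\gamma)$, and let $\gamma|s$ be the restriction of $\gamma$ to $[0,s]$.
With the metric
\begin{equation}\label{eq:metric}
\rho_n(\gamma,\gamma')=t(\gamma)+t(\gamma')-2\max\{s\mid\gamma|s=\gamma'|s\},
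\end{equation}
$T_n$ is a finite topological tree.

To $\gamma\in T_{n+1}$ associate the element $\beta\in T_n$ with the same domain, whose slope on the interval starting at $s=j2^{-n}$ is $1$ if $\beta(s)\le\gamma(s)$, and $-1$ otherwise.
The map $\gamma\mapsto\beta$ commutes with restrictions, so it is continuous.
On the interval starting at $s$, the difference $\beta-\gamma$ is nondecreasing in the first case and nonincreasing in the second, and it varies by at most $2^{1-n}$.
By induction on $j$ it follows that
\begin{equation}\label{eq:track}
\|\beta-\gamma\|\le2^{1-n}.
\end{equation}

Let $D$ be the inverse limit of the $T_n$ under these maps, a tree-like continuum.
The coordinates of a point $x=(\gamma_n)\in D$ have a common domain $[0,t(x)]$, and we put $x|s=(\gamma_n|s)$.
The function $t$ is continuous on $D$, and by \eqref{eq:track} so is $H(x)=\lim_n\gamma_n(t(x))$.
The metric $\rho=\sup_n\rho_n$ is lower semicontinuous on $D^2$ and is given by the same formula \eqref{eq:metric}.
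So $(D,\rho)$ is a real tree, its geodesics are connected in $D$, and $|H(x)-H(y)|\le\rho(x,y)$.
Define
\[
x\preceq y\iff H(y)-H(x)\ge\rho(x,y).
\]
This is a closed partial order.
If $x\preceq y$, then $x\preceq z\preceq y$ holds exactly when $\rho(x,z)+\rho(z,y)=\rho(x,y)$.
Thus the intervals are geodesics, and they are connected.

\begin{claim}
For each $x\in D$ there are $x^-\preceq x\preceq x^+$ with $t(x^\pm)=1$ and $x^\pm|t(x)=x$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $x=(\gamma_n)$ and $t=t(x)$.
Extend $\gamma_n$ to $\beta^n\in T_n$ with domain $[0,1]$, using slope $1$ on every new dyadic interval.
Then $\beta^n(1)\ge\gamma_n(t)+1-t-2^{1-n}$.
For $m\le n$, the image of $\beta^n$ in $T_m$ extends $\gamma_m$ and is within $2^{2-m}$ of $\beta^n$ by \eqref{eq:track}.
Only finitely many elements of $T_m$ have domain $[0,1]$, so along a subsequence these images are eventually constant for every $m$.
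Their eventual values form a point $x^+$ extending $x$, with $H(x^+)\ge H(x)+1-t$.
So $x\preceq x^+$.
Using slope $-1$ we obtain $x^-$ in the same way.
\end{proof}

Suppose that $h\in\MM(D)$ is light.
We may assume that $h(o)=0$, where $o$ is the point with $t(o)=0$.
As $\delta\to0$, the components of $o$ in $h^{-1}([-\delta,\delta])$ decrease to a subcontinuum of $h^{-1}(0)$, which must be $\{o\}$.
Fix $\delta>0$ such that $t<1$ on the corresponding component $C$, and let $x\in C$ maximize $t$.
If $h(x)\le0$, then $h(x)\le h(x^+|s)\le\delta$ for all $s\ge t(x)$ close enough to $t(x)$.
These points $x^+|s$ belong to $C$, against the choice of $x$.
If $h(x)>0$, the same argument applies to $x^-$.
\end{proof}

\subsection{An order on the Knaster continuum}

\begin{theorem}\label{thm:knaster}
There is an ordered continuum which satisfies the conditions of Theorem~\ref{thm:ordered} but is not approximated by any fine projective sequence in $\FF$.
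\end{theorem}

\begin{proof}
Let $\Z_2$ be the ring of $2$-adic integers, and let $B$ be the quotient of $\Z_2\times[0,5]$ by the identifications
\[
(c,0)\sim(-c,0),\qquad(c,5)\sim(-1-c,5).
\]
The same construction with $\Z/2^n\Z$ in place of $\Z_2$ gives an arc, which runs through the strands $c=0,-1,1,-2,2,\dots$ in this order.
The space $B$ is the inverse limit of these arcs, so it is a tree-like continuum; it is the Knaster buckethandle.
The height $h(c,s)=s$ is a light function on $B$.

For $c\neq0$ write $c=2^jw$ with $w$ a unit, and let $\chi(c)\in\{1,-1\}$ be congruent to $w$ modulo $4$.
The function $\chi$ is locally constant on $\Z_2\setminus\{0\}$, and $\chi(-c)=-\chi(c)$.
On the positive integers it is the paperfolding sequence of \cite{DK}, and we use its well-known property
\begin{equation}\label{eq:fold}
\chi(1)+\dots+\chi(m)\ge1\qquad\text{for all }m\ge1.
\end{equation}
Indeed, the terms with a given $j$ alternate in sign starting from $1$, so their sum is $0$ or $1$, and for the largest $j$ there is just one term.

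Let $J_c=[1,3]$ if $\chi(c)=1$, let $J_c=[2,4]$ if $\chi(c)=-1$, and let $J_0=[1,4]$.
Order each segment $\{c\}\times J_c$ by height, and let no other distinct points be comparable.
This is a closed partial order with connected intervals, and $h$ is increasing.
So condition (1) of Theorem~\ref{thm:ordered} holds.

Suppose that $(B,\preceq)=(|\PP|,\preceq^{\PP})$ for a fine projective sequence $(P_n)$ in $\FF$.
We shall construct a closed walk of nonzero weight in a forest.
Let $A=\{0\}\times[2,3]$.
Choose $n$ so that $h$ varies by less than $1/10$ on each cell of $P_n$, and no cell meets both $A$ and $\{-1\}\times[0,5]$.
As $\varphi_n$ is an epimorphism, adjacent vertices have intersecting cells.

Call a vertex of $P_n$ \emph{high} if its cell meets $\{h\ge5/2\}$, and \emph{low} otherwise.
Call it \emph{central} if its cell meets $A$.
A \emph{middle edge} is an edge joining a low vertex and a high one, whatever its orientation.
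The cells of its ends are contained in $\{2<h<3\}$.

For $c\ne0$ choose $u_c\le v_c$ in $\PP$ over the lower and the upper end of $\{c\}\times J_c$, and let $\Gamma_c$ be the directed path from $\varphi_n(u_c)$ to $\varphi_n(v_c)$.
It starts at a low vertex and ends at a high one.
By Lemma~\ref{lem:intervals}, all its cells meet $\{c\}\times J_c$.

\begin{claim}
If a middle edge lies on $\Gamma_c$ and on $\Gamma_d$, with $\chi(c)=1$ and $\chi(d)=-1$, then its ends are central.
\end{claim}

\begin{proof}[Proof of the claim]
For an end $a$ of the edge we have $\varphi_n(u_c)\le a\le\varphi_n(v_d)$.
Since $\varphi_n$ is an epimorphism, there are $u\le v$ with $\varphi_n(u)=\varphi_n(u_c)$ and $\varphi_n(v)=\varphi_n(v_d)$.
Then $p(u)\preceq p(v)$, $h(p(u))<2$, and $h(p(v))>3$, which forces $[p(u),p(v)]\subseteq\{0\}\times J_0$.
By Lemma~\ref{lem:intervals}, $\cell a$ meets this interval.
As $\cell a\subseteq\{2<h<3\}$, it meets $A$.
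\end{proof}

Give weight $\chi(c)$ to each middle edge which lies on some $\Gamma_c$ and has no central end, and weight $0$ to all other edges.
This is well defined by the claim.
The weight of a walk is the sum of the weights of its steps, counted positively from low to high and negatively from high to low.
A closed walk in a forest crosses each edge equally often in the two directions, so it has weight $0$.

The vertices whose cells meet a given continuum span a connected subgraph of $P_n$.
For $j\ge1$, the points $p(u_{-j})$ and $p(u_j)$ are joined by an arc in $\{h\le2\}$, while $p(v_j)$ and $p(v_{-1-j})$ are joined by an arc in $\{h\ge3\}$.
So there is an infinite walk which starts at $\varphi_n(v_{-1})$ and runs through
\[
\Gamma_{-1}\text{ backward},\quad\Gamma_1\text{ forward},\quad\Gamma_{-2}\text{ backward},\quad\Gamma_2\text{ forward},\quad\dots,
\]
consecutive paths being linked by walks without middle edges.

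The union of the cells of the noncentral vertices is closed and misses $A$.
It therefore misses $\{j\}\times[2,3]$ for every positive integer $j$ close enough to $0$ in $\Z_2$, and then the middle edges of $\Gamma_j$ have central ends.
So the walk reaches a central vertex, and we stop it at the first such vertex $a$.
By the choice of $n$, this happens after the end of $\Gamma_{-1}$.

The last step has weight $0$.
In the earlier steps, each middle edge crossed along $\Gamma_c$ has weight $\chi(c)$.
Hence a complete passage through $\Gamma_j$ contributes $\chi(j)$, a complete backward passage through $\Gamma_{-j}$ contributes $-\chi(-j)=\chi(j)$, and an unfinished passage contributes either its full amount or $0$.
The weight of the stopped walk is thus a nonempty initial sum of the sequence
\[
\chi(1),\ \chi(1),\ \chi(2),\ \chi(2),\ \dots,
\]
and it is positive by \eqref{eq:fold}.

Finally, return from $a$ to $\varphi_n(v_{-1})$ through vertices whose cells meet the arc $(\{0\}\times[2,5])\cup(\{-1\}\times[3,5])$.
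Every middle edge on the way has central ends, so the return has weight $0$.
We have obtained a closed walk of positive weight, a contradiction.
\end{proof}

By Theorem~\ref{thm:ordered}, the ordered continuum $B$ is a component of an ordered compactum which is approximated by a projective sequence in $\FF$.
The obstruction above uses a ray which accumulates on its own initial arc, and no such ray exists in a dendroid.

\begin{question}
Is every ordered dendroid satisfying the conditions of Theorem~\ref{thm:ordered} approximated by a fine projective sequence in $\FF$?
\end{question}

\section{Fences}\label{sec:fences}

Following \cite{BC}, a compactum $Y$ is a \emph{fence} if each component is a point or an arc, and the fence is \emph{smooth} if some closed partial order on $Y$ is total on each component.
The \emph{betweenness relation} of $Y$ consists of the triples $(x,y,z)$ such that $x,z$ lie in one component and $y$ belongs to the possibly degenerate subarc joining them.
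This relation depends only on the topology of $Y$.
It is observed in \cite[Remark 4.3]{BC} that it is closed when $Y$ is smooth.

\begin{theorem}\label{thm:fences}
A fence whose betweenness relation is closed is smooth.
\end{theorem}

\begin{proof}
For $n\ge1$ let $E_n$ be the compact set of pairs $(x,y)$ which lie in one component and satisfy $d(x,y)\ge1/n$.
Write $(x,y)\approx(x',y')$ if the two pairs lie in the same component and determine the same orientation of it.

We check that $\approx$ is closed on $E_n$.
Let $(x_j,y_j)\approx(x'_j,y'_j)$ converge to $(x,y)$ and $(x',y')$.
Along a subsequence, one fixed permutation lists the four points as $a_j\le b_j\le c_j\le d_j$ in the orientation given by $(x_j,y_j)$.
It puts $x_j$ before $y_j$ and $x_j'$ before $y_j'$.
In the limit, $b$ and $c$ lie between $a$ and $d$, and $b$ lies between $a$ and $c$.
The four points are not all equal, so $a\ne d$, and $a\le b\le c\le d$ in the orientation given by $(a,d)$.
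Since $x\ne y$ and $x'\neq y'$, both limit pairs determine this orientation.

Hence $\Omega_n=E_n/{\approx}$ is compact metrizable.
It maps continuously and at most two-to-one into the zero-dimensional space of components of $Y$, so it has a basis of clopen sets.
Exchanging the terms of a pair induces a continuous involution $\iota$ of $\Omega_n$ without fixed points.
We identify $\Omega_n$ with a closed invariant subset of $\Omega_{n+1}$.

Starting from $\Omega_0=A_0=\emptyset$, we construct clopen sets $A_n\subseteq\Omega_n$ which contain exactly one point of each orbit of $\iota$ and satisfy $A_{n+1}\cap\Omega_n=A_n$.
Given $A_n$, take a clopen $G\subseteq\Omega_{n+1}$ with $G\cap\Omega_n=A_n$, and let $G_0=G\setminus\iota[G]$.
Then $G_0\cap\Omega_n=A_n$ and $G_0\cap\iota[G_0]=\emptyset$.
Cover $\Omega_{n+1}$ by clopen sets $G_1,\dots,G_\ell$ with $G_j\cap\iota[G_j]=\emptyset$, and put
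\[
A_{n+1}=\bigcup_{j=0}^{\ell}\Big(G_j\setminus\bigcup_{i<j}\big(G_i\cup\iota[G_i]\big)\Big).
\]

The set $\bigcup_nA_n$ selects one orientation of each arc component.
Order the components accordingly, leaving points of different components incomparable.
If pairs $x_j\preceq y_j$ converge to $(x,y)$ with $x\ne y$, they eventually belong to a single $E_n$, and their classes belong to the closed set $A_n$.
So $x\preceq y$, and the order is closed.
\end{proof}

Combining this with \cite[Theorems 4.2, 4.4, 4.6]{BC}, we obtain a counterpart of Theorem~\ref{thm:spaces} for $\FF_0$ in which no order is mentioned.

\begin{corollary}
A compactum is approximated by a fine projective sequence in $\FF_0$ if and only if it is a fence whose betweenness relation is closed.
\end{corollary}

\end{document}
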